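# A short proof of the BMO criterion for $p$-Laplace equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phuc and Verbitsky proved that, for $1<p<n$, a nonnegative solution of $-\Delta_pu=\mu$ in $\mathbb R^n$ lies in BMO if and only if $\mu(B(x,r))\le Cr^{n-p}$ for all balls. Their proof of sufficiency uses nonlinear Calderón–Zygmund theory below the natural exponent. We replace it by a scalar recursion, obtained by averaging the classical Kilpeläinen–Malý inequality over one fixed ball. The argument is the same for all $p$ and applies directly to every solution. The Morrey and weak-$L^p$ gradient estimates are then recovered as consequences.

## 1. Introduction

Let $1<p<n$, and let $\mu$ be a nonnegative Radon measure on $\mathbb R^n$. Consider
$$
-\operatorname{div}\mathcal A(x,\nabla u)=\mu,\qquad u\ge0\ \text{ in }\mathbb R^n,\qquad \liminf_{|x|\to\infty}u=0. \tag{1}
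$$
The main case is the $p$-Laplacian, $\mathcal A(x,\xi)=|\xi|^{p-2}\xi$. We allow any Carathéodory map such that, for some $0<\alpha\le\beta$,
$$
\mathcal A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\quad |\mathcal A(x,\xi)|\le\beta|\xi|^{p-1},\quad
(\mathcal A(x,\xi)-\mathcal A(x,\zeta))\cdot(\xi-\zeta)>0\ \ (\xi\ne\zeta). \tag{2}
$$
Solutions are understood in the $\mathcal A$-superharmonic sense, as in [PV].

Write $\langle f\rangle_B$ for the mean of $f$ over an open ball $B$, and $\tau B$ for the concentric dilate of $B$. Put
$$
\|u\|_*=\sup_B\big\langle|u-\langle u\rangle_B|\big\rangle_B,\qquad
[\mu]=\sup_{x,r}\Big(\frac{\mu(B(x,r))}{r^{n-p}}\Big)^{\frac1{p-1}}.
$$
Constants $C$ depend only on $n,p,\alpha,\beta$ and on any indicated subscripts.

**Theorem 1** (Phuc–Verbitsky [PV, Theorem 1.1]). *Problem (1) has a solution in $\mathrm{BMO}(\mathbb R^n)$ if and only if $[\mu]<\infty$ and*
$$
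\int_1^\infty\Big(\frac{\mu(B(0,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t<\infty. \tag{3}
$$
*Moreover, any solution of (1) lies in $\mathrm{BMO}(\mathbb R^n)$ if and only if $[\mu]<\infty$.*

### Previous work

The case $p=2$ is due to Adams [Ad], and a local result for $p>2$ to Mingione [Mi1]. Verbitsky [V] proved necessity for all $p$, and the existence of a BMO solution for $p>2-1/n$.

The full theorem was proved in [PV]. There a BMO solution is constructed by a double approximation, using the Lorentz–Morrey estimates of Adimurthi and Phuc [AP]. To treat an arbitrary solution, [PV] combines a decay lemma at infinity, good-$\lambda$ inequalities, comparison estimates below the natural exponent, and a Campanato iteration for the gradient.

Local a priori BMO bounds also follow from the sharp maximal function estimates of Kuusi and Mingione [KuMi] for $p>2-1/n$. Nguyen and Phuc [NP] later extended these to $1<p\le2-1/n$. These estimates rest on gradient comparison estimates that depend on the range of $p$. To obtain Theorem 1 from them, one must still pass from finite-energy solutions to arbitrary ones and control a gradient term at infinity. I know of no earlier proof for all $p$ that avoids gradient comparison estimates.

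### What is new

The contribution is a short proof of the following quantitative form of Theorem 1.

**Theorem 2.** *Let $u\ge0$ be $\mathcal A$-superharmonic in $\mathbb R^n$, with Riesz measure $\mu$.*

*(a) If $[\mu]<\infty$, then $u\in L^1_{\rm loc}$, and for every ball $B$,*
$$
\langle u\rangle_B-\inf_Bu\le C[\mu].
$$
*In particular, $\|u\|_*\le C[\mu]$.*

*(b) If $u\in\mathrm{BMO}(\mathbb R^n)$, then $[\mu]\le C\|u\|_*$. Moreover, for every ball $B$ of radius $R$,*
$$
\big\langle|Du|^s\big\rangle_B^{1/s}\le C_s\,\frac{\|u\|_*}{R},\qquad 0<s<p. \tag{4}
$$

Part (a) is the hard direction in [PV], and its proof here is the new point. It uses no gradient estimate, no approximation of $u$ or $\mu$, and no case distinction in $p$. Its only PDE input is inequality (7) below, which is also one of the inputs of [PV]. To show that no difficulty is concealed in that citation, the appendix proves (7) from textbook facts.

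Part (b) is a standard Caccioppoli argument. It also gives the Morrey estimate of [PV, Remark 1.2].

The proof of Theorems 1 and 2 is complete at the end of Section 4. Section 5 is a supplement that recovers the endpoint gradient estimate of [PV].

## 2. Classical facts

**Superharmonic functions** (see [HKM, Chapter 7], [KM1] and [PV3, §2]). An $\mathcal A$-superharmonic function $u$ is lower semicontinuous, is finite a.e., and obeys the minimum principle. Its truncations $u_k=\min(u,k)$ belong to $W^{1,p}_{\rm loc}$ and are supersolutions:
$$
\int\mathcal A(x,\nabla u_k)\cdot\nabla\varphi\,dx\ge0
\quad\text{for all compactly supported }0\le\varphi\in W^{1,p}. \tag{5}
$$
The gradient $Du=\lim_k\nabla u_k$ satisfies $|Du|^{p-1}\in L^1_{\rm loc}$, and $|\nabla u_k|\uparrow|Du|$ a.e. The Riesz measure $\mu$ is defined by
$$
\int\psi\,d\mu=\int\mathcal A(x,Du)\cdot\nabla\psi\,dx
=\lim_{k\to\infty}\int\mathcal A(x,\nabla u_k)\cdot\nabla\psi\,dx,\qquad\psi\in C_c^\infty. \tag{6}
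$$
Adding a constant to $u$ preserves both superharmonicity and $\mu$. Some of the sources also assume that $\mathcal A$ is homogeneous in $\xi$, as the $p$-Laplacian is. This is not needed for the facts quoted here (cf. [PV3, §§2–3]), and we never use it.

**The Kilpeläinen–Malý inequality** [KM2, Theorem 1.6]. Let
$$
W^\rho\mu(y)=\int_0^\rho\Big(\frac{\mu(B(y,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}t .
$$
There is $K=K(n,p,\alpha,\beta)>1$ such that every $\mathcal A$-superharmonic $v\ge0$ in $B(y,3r)$, with Riesz measure $\mu$, satisfies
$$
v(y)\le K\inf_{B(y,r)}v+K\,W^{2r}\mu(y). \tag{7}
$$

**Solvability** ([PV1], [PV2]; see also [PV3, §3]). *Problem (1) has a solution if and only if (3) holds.*

This criterion concerns arbitrary measures and is also quoted as background in [PV]. We recall its derivation. Necessity follows from the lower bound $W^\infty\mu\le Cu$ of [KM1, KM2], at a point where $u$ is finite. For sufficiency, the renormalized solutions in $B(0,j)$ with zero boundary values are bounded by $CW^\infty\mu$ [PV1, Theorem 2.1], which is finite a.e. under (3). A subsequence converges a.e. to an $\mathcal A$-superharmonic function $u$ [KM1, Theorem 1.17], whose Riesz measure is $\mu$ [TW]. By the minimum principle, $u-\inf u$ solves (1).

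**The John–Nirenberg inequality** [JN]. For every ball $B$ and every $\gamma>0$,
$$
\big\langle|u-\langle u\rangle_B|^\gamma\big\rangle_B\le C_\gamma\|u\|_*^\gamma .
$$

## 3. The growth condition implies BMO

Pointwise bounds on the size of $u$ cannot by themselves give BMO. For example, $f=\log_+(1/|x|)$ lies in BMO, while the comparable function $(1+\mathbf 1_{\{x_1>0\}})f$ does not.

We instead apply (7) to $u$ minus its infima over larger and larger balls. Subtracting infima is the device by which Moser [Mo] deduced Hölder continuity from Harnack's inequality; see also the Hölder estimates in [KM2]. In our situation both $u$ and $W^\rho\mu$ may be unbounded on every ball considered. We therefore replace the supremum of $u$ by its mean over one fixed ball.

**Lemma 3.** *If $B$ has radius $R$ and $\rho\ge R$, then*
$$
\langle W^\rho\mu\rangle_B\le\big(2^n+\log(\rho/R)\big)[\mu].
$$

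*Proof.* We may assume $0<[\mu]<\infty$. Put
$$
f_t(y)=[\mu]^{1-p}\,t^{p-n}\mu(B(y,t))\in[0,1].
$$
For $t\le R$, Fubini's theorem gives $\int_B\mu(B(y,t))\,dy\le|B(0,t)|\,\mu(2B)$, so $\langle f_t\rangle_B\le2^n(t/R)^p$. Since $f_t\le1$, Jensen's inequality gives
$$
\big\langle f_t^{1/(p-1)}\big\rangle_B\le\big\langle f_t^{1/p}\big\rangle_B\le\langle f_t\rangle_B^{1/p}\le 2^n\,t/R .
$$
For $t>R$ the left side is at most $1$. Integrate over $(0,\rho)$ against $dt/t$. ∎

**Proof of Theorem 2(a).** Fix a ball $B$ of radius $R$, and set
$$
m_j=\inf_{8^jB}u\in[0,\infty),\qquad e_j=\big(2^n+(j+1)\log8\big)[\mu],\qquad j\ge0 .
$$
Let $y\in B$ and $r=2\cdot8^jR$. Then $8^jB\subset B(y,r)$ and $B(y,3r)\subset8^{j+1}B$. Hence (7) applies to $v=u-m_{j+1}$ and gives
$$
u(y)-m_{j+1}\le K(m_j-m_{j+1})+K\,W^{8^{j+1}R}\mu(y).
$$
Average over $y\in B$. By Lemma 3, $\langle u\rangle_B$ is finite, and the numbers $a_j=\langle u\rangle_B-m_j$ satisfy
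$$
a_{j+1}\le K(a_{j+1}-a_j)+Ke_j .
$$
Equivalently,
$$
a_j\le\theta\,a_{j+1}+e_j,\qquad \theta=1-1/K\in(0,1). \tag{8}
$$
Since $u\ge0$, we have $0\le a_j\le\langle u\rangle_B$, so $\theta^ja_j\to0$. Iterating (8) therefore gives
$$
\langle u\rangle_B-\inf_Bu=a_0\le\sum_{j\ge0}\theta^je_j=\big(2^nK+K^2\log8\big)[\mu].
$$
Finally, $\langle|u-\langle u\rangle_B|\rangle_B=2\langle(\langle u\rangle_B-u)_+\rangle_B\le2a_0$. ∎

## 4. The converse, and the proof of Theorem 1

**Proof of Theorem 2(b).** Let $b=\|u\|_*$. If $b=0$, then $u$ is constant and there is nothing to prove. Otherwise fix a ball $B$ of radius $R$. Choose $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$, and $|\nabla\eta|\le C/R$.

For $k\ge\langle u\rangle_{2B}$, put $w=(u_k-\langle u\rangle_{2B})/b$. Then $|w|\le|u-\langle u\rangle_{2B}|/b$. By John–Nirenberg, uniformly in $k$,
$$
\big\langle(1+w^2)^\gamma\big\rangle_{2B}\le C_\gamma\qquad(\gamma>0). \tag{9}
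$$
Use $\varphi=\eta^p\,(\pi/2-\arctan w)$ in (5). By (2) and Hölder's inequality,
$$
I:=\int\frac{\eta^p|\nabla w|^p}{1+w^2}
\le C\int\eta^{p-1}|\nabla w|^{p-1}|\nabla\eta|
\le C\,I^{\frac{p-1}p}\Big(\int(1+w^2)^{p-1}|\nabla\eta|^p\Big)^{\frac1p}.
$$
Since $I$ is finite, (9) gives $I\le CR^{n-p}$. For $0<s<p$, Hölder's inequality and (9) now give
$$
\int_B|\nabla w|^s\le I^{s/p}\Big(\int_B(1+w^2)^{\frac s{p-s}}\Big)^{1-s/p}\le C_sR^{n-s}.
$$
Letting $k\to\infty$ proves (4). By (6), and by (4) on $2B$ with $s=p-1$,
$$
\mu(B)\le\int\eta\,d\mu\le\frac CR\int_{2B}|Du|^{p-1}\le C\,b^{p-1}R^{n-p}.
$$
Thus $[\mu]\le Cb$. ∎

**Proof of Theorem 1.** By Theorem 2, any given solution of (1) lies in BMO if and only if $[\mu]<\infty$. By the solvability criterion, a solution exists if and only if (3) holds. Both assertions follow. ∎

## 5. Supplement: the endpoint gradient estimate

On the way to Theorem 1, [PV] proves a weak-$L^p$ bound for the gradient, for strongly monotone $\mathcal A$. We did not need this bound, but it follows from Theorem 2 under (2) alone. The argument is a level-set estimate in the style of [CP], [AM] and [Mi2].

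**Theorem 4.** *Let $u$ be as in Theorem 2, with $[\mu]<\infty$. For every ball $B$ of radius $R$ and every $\lambda>0$,*
$$
\lambda^p\,\big|B\cap\{|Du|>\lambda\}\big|\le C[\mu]^pR^{n-p}.
$$

Here and in the appendix we use the comparison principle, Harnack's inequality, and two classical interior estimates; see [HKM, Chapters 3 and 6] and [G, Chapters 6 and 7].

* **Local boundedness.** Let $c\in\mathbb R$. Suppose that $f=(c-v)_+$ with $v$ $\mathcal A$-superharmonic in $2B$, or that $f=(h-c)_+$ with $h$ $\mathcal A$-harmonic in $2B$. Then $\sup_Bf\le C_\gamma\langle f^\gamma\rangle_{2B}^{1/\gamma}$ for every $\gamma>0$.
* **Higher integrability.** There is $q=q(n,p,\alpha,\beta)>p$ such that, if $h$ is $\mathcal A$-harmonic in $2B$ and $B$ has radius $r$, then $\langle|\nabla h|^q\rangle_B^{1/q}\le Cr^{-1}\operatorname{osc}_{\frac32B}h$.

We also use a consequence of (5). If $\varphi\in W^{1,p}$, $\psi\in C_c^\infty$ and $0\le\varphi\le t\psi$, then testing with $t\psi-\varphi$ gives
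$$
\int\mathcal A(x,\nabla u_k)\cdot\nabla\varphi\le t\int\mathcal A(x,\nabla u_k)\cdot\nabla\psi . \tag{10}
$$

**Proof of Theorem 4.** If $[\mu]=0$, then $u$ is constant by Theorem 2. Otherwise replace $u$ by $u/[\mu]$ and $\mathcal A(x,\xi)$ by $[\mu]^{1-p}\mathcal A(x,[\mu]\xi)$. This preserves (2), so we may assume $[\mu]=1$.

Put $g=|Du|$. By Theorem 2, $u$ and $g$ are locally integrable, so $u\in W^{1,1}_{\rm loc}$. Fix $T\ge1$ and $\lambda>0$. For a ball $B$ of radius $r$, define
$$
F(B)=\lambda^{-1}\langle g\rangle_B+T^{2q}\lambda^{1-p}\,\frac{r\,\mu(B)}{|B|}.
$$

*Step 1. If $F(4B)\le1$, then $|B\cap\{g>T\lambda\}|\le CT^{-q}|B|$.*

Let $m=\inf_{2B}u$. Local boundedness for $(\langle u\rangle_{4B}-u)_+$ and Poincaré's inequality give
$$
\langle u-m\rangle_{2B}\le C\big\langle|u-\langle u\rangle_{4B}|\big\rangle_{4B}\le C\lambda r .
$$
For $k>m$, let $h$ be $\mathcal A$-harmonic in $2B$ with $h-u_k\in W_0^{1,p}(2B)$. By comparison, $m\le h\le u_k$. Hence $h-m$ and $u_k-h$ are nonnegative, with means at most $C\lambda r$ over $2B$. Harnack's inequality for $h-m$ and higher integrability give $\langle|\nabla h|^q\rangle_B\le C\lambda^q$.

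Apply (10) with $\varphi=\min(u_k-h,t)\mathbf 1_{2B}$ and a cutoff $\mathbf 1_{2B}\le\psi\le\mathbf 1_{4B}$. Using the equation for $h$ and (6), we obtain, as $k\to\infty$,
$$
\int_{2B\cap\{u_k-h<t\}}\big(\mathcal A(x,\nabla u_k)-\mathcal A(x,\nabla h)\big)\cdot(\nabla u_k-\nabla h)\le t\,\mu(4B)+o(1).
$$
By (2) the integrand is nonnegative. It is at least $\frac\alpha2|\nabla u_k|^p$ wherever $|\nabla h|\le c|\nabla u_k|$, for a small $c=c(p,\alpha,\beta)>0$.

So at a point where $|\nabla u_k|>T\lambda$, either $|\nabla h|>cT\lambda$, or $u_k-h\ge t$, or the point lies in the domain of integration and the integrand is at least $\frac\alpha2\lambda^p$. Apply Chebyshev's inequality to each alternative and let $k\to\infty$:
$$
|B\cap\{g>T\lambda\}|\le C\Big(T^{-q}+\frac{\lambda r}t\Big)|B|+Ct\lambda^{-p}\mu(4B).
$$
Taking $t=T^q\lambda r$ and using $F(4B)\le1$ proves Step 1.

*Step 2. Covering.* By Theorem 2,
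$$
F(B)\le C(\lambda r)^{-1}+CT^{2q}(\lambda r)^{1-p}.
$$
Hence there is $L=L(T)\ge1$ such that $F(B)\le1$ whenever $\lambda r\ge L$.

Let $B_0$ have radius $R\ge L/\lambda$. By Lebesgue's differentiation theorem, almost every point of $B_0\cap\{g>T\lambda\}$ is the centre of a ball $B$ with $F(B)>1\ge F(20B)$. Such a ball has radius less than $L/\lambda$, so it lies in $2B_0$. By Vitali's lemma, there are disjoint balls $B_i$ of this kind such that the $5B_i$ cover almost all of $B_0\cap\{g>T\lambda\}$.

The inequality $F(B_i)>1$ implies
$$
|B_i|\le\frac2\lambda\int_{B_i\cap\{g>\lambda/2\}}g+2LT^{2q}\lambda^{-p}\mu(B_i).
$$
Apply Step 1 to each $5B_i$, sum, and use $\mu(2B_0)\le(2R)^{n-p}$. This gives
$$
|B_0\cap\{g>T\lambda\}|\le\frac{CT^{-q}}\lambda\int_{2B_0\cap\{g>\lambda/2\}}g+C_T(\lambda R)^{-p}|B_0|. \tag{11}
$$

*Step 3. Absorption.* For $\frac{1+p}2\le s<p$, let
$$
N_s=\sup_{x,R,\lambda}\,(\lambda R)^s\,\frac{|B(x,R)\cap\{g>\lambda\}|}{|B(x,R)|}.
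$$
This is finite by (4). By the layer-cake formula, the integral in (11) is at most $CN_s\lambda(\lambda R)^{-s}|B_0|$, with $C$ independent of $s$. Thus, when $\lambda R\ge L$,
$$
(T\lambda R)^s\,\frac{|B_0\cap\{g>T\lambda\}|}{|B_0|}\le CT^{p-q}N_s+C_T .
$$
When $\lambda R<L$, the left side is at most $(TL)^p$. Therefore $N_s\le CT^{p-q}N_s+C_T$. Choose $T$ so that $CT^{p-q}\le\frac12$. Then $N_s\le C$ uniformly in $s$, and we let $s\uparrow p$. ∎

## Appendix. Proof of inequality (7)

This proof is included only for completeness. It follows the Poisson modification method of Trudinger and Wang [TW]; see also [KK].

Let $r_j=4^{-j}r$ and $B_j=B(y,r_j)$, and put
$$
D_j=\{x:\tfrac12r_j<|x-y|<\tfrac32r_j\},\qquad \omega_j=\big(r_j^{p-n}\mu(\tfrac74B_j)\big)^{\frac1{p-1}}.
$$
Let $P_j$ be the Poisson modification of $v$ in $D_j$ [HKM, Lemma 7.14]. It is $\mathcal A$-superharmonic in $B(y,3r)$, is $\mathcal A$-harmonic in $D_j$, and equals $v$ outside $D_j$. In $2B_j$ it satisfies $\inf_{2B_j}v\le P_j\le v$. Put $b_j=\max_{\partial B_j}P_j$.

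For $t>0$, the function $\varphi=\min\{(P_j-b_j)_+,t\}\mathbf 1_{B_j}$ lies in $W^{1,p}_0(B_j)$, because $P_j$ is continuous near $\partial B_j$. Choose $\psi\in C_c^\infty(\frac74B_j)$ with $0\le\psi\le1$ and $\psi=1$ on $\frac32B_j$. Apply (10) to $P_j$ and let $k\to\infty$. Since $P_j=v$ on the open set $\{\nabla\psi\ne0\}$, (6) gives
$$
\alpha\int|\nabla\varphi|^p\le t\int\psi\,d\mu\le t\,\mu(\tfrac74B_j).
$$
By Poincaré's inequality,
$$
|B_j\cap\{P_j-b_j>t\}|\le C(\omega_j/t)^{p-1}|B_j|.
$$
Integrating in $t$, with $\gamma=(p-1)/2$, gives $\langle(P_j-b_j)_+^\gamma\rangle_{B_j}\le C\omega_j^\gamma$.

On $D_{j+1}\subset\frac12B_j$ we have $P_{j+1}\le v=P_j$. Apply local boundedness to $(P_{j+1}-b_j)_+$ in the balls of radius $r_{j+1}/2$ centred on $\partial B_{j+1}$. This yields
$$
b_{j+1}\le b_j+C\omega_j .
$$
Harnack's inequality along the connected sphere $\partial B_0$, followed by the minimum principle, gives
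$$
b_0\le C\min_{\partial B_0}P_0\le C\inf_{B_0}P_0\le C\inf_{B_0}v .
$$
Since $v$ is lower semicontinuous and $b_j\ge\inf_{2B_j}v$, we conclude that
$$
v(y)\le\liminf_{j\to\infty}b_j\le C\inf_{B_0}v+C\sum_{j\ge0}\omega_j\le C\inf_{B(y,r)}v+C\,W^{2r}\mu(y).
$$
The last step compares $\omega_j$ with the part of the integral $W^{2r}\mu(y)$ over $\frac74r_j<t<2r_j$. ∎
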